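\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Rm}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{$\Box$\medskip}

\begin{document}
\title{The Speed of Traveling Fronts in a Cellular Flow:\\ Sharp Bounds and the Strong Flow Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the speed of traveling fronts in a cellular flow, up to a factor that depends only on the nonlinearity, for all values of the flow amplitude, cell size, diffusivity and reaction rate. The nonlinearity may be of ignition or general KPP type. For thin fronts the speed grows with the amplitude $U$ as $U/\log U$ until the turnover time falls below the reaction time by a logarithmic factor, and as $U^{1/4}$ afterwards. We also prove that the speed divided by $U^{1/4}$ has a limit as $U\to\infty$, and identify the limit through an effective problem on the streamlines.
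\end{abstract}

\section{Introduction}

A flame burns faster when the gas is stirred, and the gain depends on the geometry of the stirring as well as on its strength. An array of vortices is the simplest situation in which advection and diffusion have to cooperate: the flow carries heat around a vortex, but only diffusion can pass it to the next one. The standard model is the equation
\[
T_t+U\Big(\sin\frac xH\cos\frac yH,\,-\cos\frac xH\sin\frac yH\Big)\cdot\nabla T=\kappa\Delta T+\frac{v_0^2}{\kappa}f(T)
\]
for the temperature $T\in[0,1]$ in the strip $\Rm\times[0,\pi H]$, with Neumann boundary conditions. We measure length in units of $H$ and time in units of $H^2/\kappa$. The equation becomes
\begin{equation}\label{main}
T_t=LT+Mf(T),\qquad L=\Delta-Au\cdot\nabla,\qquad u=(\psi_y,-\psi_x),\qquad \psi=\sin x\sin y .
\end{equation}
Here $A=UH/\kappa$ is the P\'eclet number, and $M=(H/l)^2$, where $l=\kappa/v_0$ is the laminar front width. The speed $v_0$ becomes $\sqrt M$. The ratio of the reaction time $\tau_c=\kappa/v_0^2$ to the turnover time $\tau_u=H/U$ is $A/M$.

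We make the usual assumptions on the reaction. The function $f\in C^{1,\alpha}[0,1]$ is nonincreasing near $1$, and there is $\theta\in[0,1)$ such that
\[
f=0\ \hbox{ on }[0,\theta]\cup\{1\},\qquad f>0\ \hbox{ on }(\theta,1).
\]
The case $\theta>0$ is the ignition nonlinearity. The case $\theta=0$ is the general KPP nonlinearity, which includes the Arrhenius law. If in addition $f(T)\le f'(0)T$, we call $f$ classical KPP. A traveling (pulsating) front is a solution $T=\mathcal U(x-ct,x,y)$, where $\mathcal U$ is $2\pi$-periodic in the second variable and tends uniformly to $1$ and $0$ as the first one tends to $-\infty$ and $+\infty$. We denote by $c_*=c_*(A,M)$ the speed of the front, which is unique if $\theta>0$, or the minimal speed if $\theta=0$; see \cite{BH,Xin}.

The first rigorous result on the speed-up in this flow is due to Kiselev and Ryzhik \cite{KR}. For $A,M\ge1$ their bound reads
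\begin{equation}\label{KRbound}
c_*\ge C^{-1}\sqrt M\,\big(1+(A/M)^{1/5}\big).
\end{equation}
Audoly, Berestycki and Pomeau \cite{ABP} predicted the growth $A^{1/4}$ at fixed $M$. It was proved for classical KPP reactions by Novikov and Ryzhik \cite{NR} (see also \cite{RZ}), and for all $f$ by Zlato\v s \cite{Z}. He compared $c_*$ with the square root of the effective diffusivity $D(A)$, for which it is known \cite[Theorem 1.1]{Kor}, \cite{FP} that
\begin{equation}\label{Deff}
\lim_{A\to\infty}D(A)/\sqrt A=D_0\in(0,\infty).
\end{equation}
The estimates of \cite{Z} are sharp for bounded $M$. For thin fronts, $M\gg1$, they give
\[
C^{-1}(1+A)^{1/4}\le c_*\le CM(1+A)^{1/4},
\]
which leaves a gap of a factor $M$. They also do not show that $c_*/A^{1/4}$ converges.

Much more is known at the level of computation and formal asymptotics. Simulations \cite{ACVV,VCKRR} show a change in the growth law of thin fronts when $\tau_u$ is roughly comparable to $\tau_c$. Hamilton--Jacobi models of thin fronts give the growth $A/\log A$; see \cite{XY} and the references there. For classical KPP reactions $c_*$ is determined by a linear eigenvalue problem. Tzella and Vanneste \cite{TV}, building on \cite{HV}, described its large $A$ behavior for all $M$ by formal matched asymptotics. No such linear problem determines the speed for ignition or Arrhenius reactions.

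Our first result gives the order of the speed for all values of the parameters and all reactions.

\begin{thm}\label{thm1}
There is a constant $C$, depending only on $f$, such that
\[
C^{-1}\Phi(A,M)\le c_*(A,M)\le C\,\Phi(A,M)\qquad\hbox{for all }A\ge0,\ M>0,
\]
where
\[
\Phi(A,M)=\begin{cases}
\sqrt M\,(1+A)^{1/4}, & M\le1,\\[2mm]
\sqrt M+\dfrac{A}{\log(e+A/\sqrt M)}, & M>1,\ A\le M\log(eM),\\[4mm]
\dfrac{A^{1/4}M^{3/4}}{(\log(eM))^{1/4}}, & M>1,\ A>M\log(eM).
\end{cases}
\]
\end{thm}

The first line is contained in \cite{Z}. In the original variables, with $l<H$ and $\mathcal N=\log(eH^2/l^2)$, the other two lines say that the front speed is comparable to
\[
v_0+\frac{U}{\log(e+U/v_0)}\quad\hbox{if }\ \frac{\tau_c}{\tau_u}\le\mathcal N,\qquad\qquad
v_0\,\frac Hl\Big(\frac{\tau_c}{\mathcal N\tau_u}\Big)^{1/4}\quad\hbox{if }\ \frac{\tau_c}{\tau_u}\ge\mathcal N.
\]
This is the optimal form of (\ref{KRbound}). It confirms the orders of magnitude predicted in \cite{TV}, logarithms included, and shows that they persist in the presence of an ignition threshold. By the argument in \cite[Section 2]{KR}, the lower bound also holds for the long time average of the bulk burning rate, for the front-like initial data considered there.

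Our second result is the exact asymptotics in a strong flow. Let $Q=(0,\pi)^2$ be a cell. For $0<s<1$ we set, with integrals taken along the streamline $\{\psi=s\}\subset Q$,
\[
a(s)=\oint|\nabla\psi|,\qquad b(s)=\oint\frac1{|\nabla\psi|},\qquad \cL=\frac1{b(s)}\,\partial_s\big(a(s)\partial_s\big).
\]
Thus $\cL$ is the Laplacian averaged over the streamlines. The limit problem for $\Theta(\xi,s)$, $\xi\in\Rm$, is
\begin{equation}\label{limit}
\gamma\Theta_\xi=\cL\Theta+Mf(\Theta)\ \hbox{ for }0<s\le1,\qquad\quad \pi^2\Theta_{\xi\xi}+8\Theta_s=0\ \hbox{ at }s=0 .
\end{equation}
A front with speed $\gamma$ is a solution that increases in $\xi$ from $0$ to $1$; its regularity is specified in Section \ref{sec:limit}. For $m>0$ let $V_m(s)$ be the bounded solution of $\cL V_m=mV_m$ with $V_m(0)=1$, and put
\[
\Lambda(m)=\frac1\pi\Big(m\int_QV_m(\psi)\Big)^{1/2},\qquad \gamma_0=\inf_{m>0}\frac{m+Mf'(0)}{\Lambda(m)} .
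\]

\begin{thm}\label{thm2}
For every $f$ and $M$ there is a least speed $\gamma_*\ge\gamma_0$ for which (\ref{limit}) has a front. It is positive, and
\[
\lim_{A\to\infty}\frac{c_*(A,M)}{\sqrt{D(A)}}=\gamma_*,\qquad\hbox{so that}\qquad \lim_{A\to\infty}\frac{c_*(A,M)}{A^{1/4}}=\gamma_*\sqrt{D_0}.
\]
If $f'(0)=0$ then $\gamma_0=0$. If $f$ is classical KPP then $\gamma_*=\gamma_0$.
\end{thm}

The formula in the classical KPP case was derived formally in \cite{TV}. The linear part of (\ref{limit}) corresponds to the time-changed Brownian motion obtained in \cite{HKP}. Its short time version \cite{IN,HIKNP} contains the logarithm of Theorem \ref{thm1}. We do not use these probabilistic results.

The third line of Theorem \ref{thm1} may be understood as follows. During the reaction time $1/M$ heat penetrates a cell up to $|\psi|\approx h$, where $h^2\log(1/h)\approx1/M$. The logarithm comes from the stagnation points. Each cell then absorbs heat at the rate $1/h$, while the separatrices conduct it with diffusivity $\sqrt A$. Hence the front is $(h\sqrt A)^{1/2}$ cells long, and it advances by its own length in time $1/M$.

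The main difficulty in the proof is that an ignition reaction is switched off ahead of the front. We deal with it by using the reflection symmetry of the flow to compare temperatures on neighboring vertical separatrices. This reduces both bounds to one linear exit problem in two adjacent cells, which we estimate by barriers. The symmetry is essential, and we treat only the flow in (\ref{main}), whereas \cite{Z} covers all nondegenerate cellular flows at fixed $M$. We do not find the exact constants when $M$ tends to infinity together with $A$.

The reduction is carried out in Section \ref{sec:reduction}. The exit problem is studied in Sections \ref{sec:corner}--\ref{sec:exit}. Section \ref{sec:thin} treats very thin fronts, and Theorem \ref{thm1} is proved in Section \ref{sec:together}. Sections \ref{sec:limit} and \ref{sec:conv} contain the proof of Theorem \ref{thm2}.

\section{General nonlinearities and an exit problem}\label{sec:reduction}

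After an even reflection in $y$ we may work on the cylinder $\Rm\times(\Rm/2\pi\mathbb Z)$, whose points we denote by $z=(x,y)$. The operator $L$ commutes with the reflections $x\to-x$ and $y\to-y$, and with the shift
\[
\cS(x,y)=(x+\pi,y+\pi).
\]
We write $G^e$ for the even part of a function $G$ in $x$. Until Section \ref{sec:limit}, constants $C$ may depend only on $f$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$. We will use the following known facts.

(a) If $\theta>0$, the front is unique up to a shift in time, and $T_t>0$. If $\theta=0$, then $c_*$ is the limit of the speeds for the ignition cut-offs $f_\eps\uparrow f$. In all cases $c_*$ is nondecreasing in $Mf$. See \cite{BH,Xin}.

(b) We have $c_*\ge C^{-1}\sqrt M$; see \cite[Proposition 1]{KR}.

(c) For each $\lambda\ge0$ there are a unique number $\mu(\lambda)$ and a function $\phi>0$, unique up to a factor, such that $e^{\lambda x}\phi$ is $2\pi$-periodic and $L\phi=\mu(\lambda)\phi$. The function $\mu$ is convex, and $\mu(0)=0$. With $K_f=\sup f(T)/T$, the formula for the KPP speed in \cite{BHN} and monotonicity in $f$ give
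\begin{equation}\label{kpp}
\inf_{\lambda>0}\frac{\mu(\lambda)+Mf'(0)}{\lambda}\le c_*\le\inf_{\lambda>0}\frac{\mu(\lambda)+MK_f}{\lambda}.
\end{equation}

The function $w=\log\phi$ satisfies $Lw+|\nabla w|^2=\mu$. Averaging over a period shows that
\begin{equation}\label{logenergy}
\mu(\lambda)=\hbox{mean value of }|\nabla w|^2\ \ge\ \lambda^2 .
\end{equation}
Hence $\mu$ has an increasing concave inverse $\lambda(m)$. We denote the corresponding eigenfunction by $\phi_m$. By uniqueness, it is even in $y$ and $\phi_m\circ\cS=e^{-\pi\lambda(m)}\phi_m$.

Let $\Sigma=\{|x|<\pi\}$. For $m>0$ let $\rho_m$ solve the exit problem
\begin{equation}\label{rho}
-L\rho_m+m\rho_m=m\ \hbox{ in }\Sigma,\qquad \rho_m=0\ \hbox{ on }\partial\Sigma .
\end{equation}
It is even in $x$, and $0<\rho_m<1$ in $\Sigma$. We set
\[
\rho^-(m)=\min_y\rho_m(0,y),\qquad\rho^+(m)=\max_y\rho_m(0,y).
\]
These two numbers control the front speed from both sides.

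\begin{prop}\label{prop:upper}
We have $c_*\le\pi(1+K_f)M/\sqrt{\rho^-(M)}$.
\end{prop}

\begin{pf}
Let $\lambda=\lambda(M)$, and normalize $\phi=\phi_M$ by $\max_y\phi(0,y)=1$. Then $L\phi^e=M\phi^e$, and $\phi^e\le\cosh\pi\lambda$ on $\partial\Sigma$. The maximum principle gives $\phi^e\le(1-\rho_M)\cosh\pi\lambda$ in $\Sigma$. At the maximum point of $\phi(0,\cdot)$ this yields $\cosh\pi\lambda\ge1+\rho^-(M)$. Since $\rho^-<1$, it follows that $\pi\lambda\ge\sqrt{\rho^-(M)}$. Now use (\ref{kpp}).
\end{pf}

\begin{prop}\label{prop:lower}
There is $\eps_f>0$, depending only on $f$, such that
\[
\rho^+(m)\le\eps_f\,\rho^-(M)\qquad\hbox{implies}\qquad c_*\ge\frac{\pi m}{2\sqrt{\rho^+(m)}} .
\]
\end{prop}

For the proof, fix $0<\theta_1<\theta_2<1$ and $0<f_0\le1$ with $f\ge f_0$ on $[\theta_1,\theta_2]$, and let $d=(\theta_2-\theta_1)/5$. Fix also a smooth nondecreasing function $g$ on $\Rm$ such that
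\begin{equation}\label{g}
g(\tau)=e^\tau-1\ \hbox{ as long as }g\le\theta_1+3d,\qquad g(\tau)=\theta_1+4d\ \hbox{ for large }\tau.
\end{equation}
Since $g$ is bounded and Lipschitz, we may choose $C_0\ge1$ so that
\begin{equation}\label{gbounds}
|g'|+|g''|\le C_0,\qquad g(\tau_0)-g(\tau)\le C_0(1-e^{\tau-\tau_0})\ \hbox{ for }\tau\le\tau_0 .
\end{equation}

\begin{pf}[Proof of Proposition \ref{prop:lower}]
Put $\eps=2\sqrt{\rho^+(m)}$ and $c'=\pi m/\eps$. If $\eps_f$ is small, then $\rho^+(m)<1/2$ and $C_0\eps\le d$. Suppose that $T$ is a front with speed $c<c'$, and consider the inequalities
\[
T(t,n\pi,y)>g(mt-\eps n),\qquad n\in\mathbb Z .
\]
The right side is less than $\theta_2$, is nonpositive for $n\pi\ge c't$, and travels faster than $T$. Therefore all these inequalities hold for very negative $t$, and some fail for large $t$. On a bounded time interval only finitely many of them can fail. Hence there is a first time $t_0$ at which equality occurs, for some $n$ and $y_0$. Applying $\cS^n$ and a shift in time, we may assume that $n=0$. Thus
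\begin{equation}\label{touch}
T^e(t_0,0,y_0)=g_0:=g(mt_0),\qquad T(t,\pm\pi,y)\ge g(mt\mp\eps)\ \hbox{ for }t\le t_0 .
\end{equation}
We will apply the maximum principle to bounded functions in $(-\infty,t_0]\times\Sigma$. No initial condition is needed, because $\Sigma$ is bounded.

{\it Case 1: $g_0\le\theta_1+2d$.} Then $g(\tau)=e^\tau-1$ for $\tau\le mt_0+\eps$, so that $T^e+1\ge e^{mt}\cosh\eps$ on $\partial\Sigma$. The function $T^e+1$ is a supersolution for $\partial_t-L$, and $e^{mt}(1-\rho_m)$ is a solution. Hence
\[
T^e+1\ge e^{mt}(1-\rho_m)\cosh\eps .
\]
At the point $(t_0,0,y_0)$ this gives $1\ge(1-\rho^+(m))(1+2\rho^+(m))$, which is false.

{\it Case 2: $g_0>\theta_1+2d$.} The function
\[
E(t,z)=1-e^{m(t-t_0)}(1-\rho_m(z))\ge0
\]
is even in $x$ and solves $E_t=LE$. By (\ref{gbounds}) and (\ref{touch}) we have $T\ge g_0-C_0\eps-C_0E$ on $\partial\Sigma$, and hence in $\Sigma$. Thus $T<\theta_1$ is possible only where $C_1E>1$, with $C_1=C_0/d$. It follows that
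\[
f(T)\ge f_0\big(\theta_2-T-\one_{\{T<\theta_1\}}\big)\ge f_0(\theta_2-T-C_1E).
\]
Put $M'=f_0M$. Taking even parts, we obtain
\[
(\partial_t-L+M')T^e\ge M'(\theta_2-C_1E)\ \hbox{ in }\Sigma,\qquad T^e\ge g_0-C_0\eps^2-C_0E\ \hbox{ on }\partial\Sigma .
\]
Since $g_0+d\le\theta_2$, the function $g_0-C_0\eps^2+d\rho_{M'}-C_1E$ is a subsolution of this problem, and so it lies below $T^e$. Moreover, $\rho_{M'}\ge f_0\rho_M$, because $f_0\rho_M$ is a subsolution of (\ref{rho}) with $m=M'$. At the point $(t_0,0,y_0)$ we get
\[
df_0\,\rho^-(M)\le(4C_0+C_1)\,\rho^+(m).
\]
This is false if $\eps_f$ is small.
\end{pf}

\section{Cellular flows: Corner estimate}\label{sec:corner}

In this section and the next two, $A$ is larger than an absolute constant and all constants are absolute. We write
\[
\delta=A^{-1/2},\qquad s_1=\sin x,\qquad s_2=\sin y,\qquad r^2=s_1^2+s_2^2,\qquad \ell(s)=\log\frac4{s^2+\delta^2}.
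\]
Note that $\ell\ge\log2$ on $[-1,1]$. We have $\Delta\psi=-2\psi$, $|\nabla\psi|^2=r^2-2\psi^2$ and $2|\psi|\le r^2$. Consequently,
\begin{equation}\label{basic}
L[k(\psi)]=k''|\nabla\psi|^2-2\psi k',\qquad\hbox{and}\qquad |\psi|\le\frac{r^2}2\le|\nabla\psi|^2\le r^2\ \hbox{ if }|\psi|\le\frac12 .
\end{equation}
A function of $\psi$ alone is a poor barrier near the corners of the cells, where $\nabla\psi$ vanishes. The following corrector accounts for the time that the fluid spends there.

\begin{lemma}\label{lem:corner}
There is a smooth periodic function $\Gamma$ such that $|\Gamma|\le2A^{-1}\log A$ and
\[
1-Cr^2\ell(\psi)\le-L\Gamma\le C-r^2\ell(\psi).
\]
\end{lemma}

\begin{pf}
Let $p=\cos x\cos y$, $G_i=\log(s_i^2+\delta^2)$ and $\chi_i=s_i^2/(s_i^2+\delta^2)$. We take
\[
\Gamma=-A^{-1}\big[(1-p)G_1+(1+p)G_2\big].
\]
The bound on $|\Gamma|$ is clear. A direct computation gives
\begin{gather*}
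u\cdot\nabla p=s_2^2-s_1^2,\qquad u\cdot\nabla G_1=2p\chi_1,\qquad u\cdot\nabla G_2=-2p\chi_2,\\
\nabla p\cdot\nabla G_i=-2p\chi_i,\qquad \Delta G_i=2A(1-\chi_i)(1-2\chi_i)+O(1).
\end{gather*}
Therefore $-L\Gamma=J_1-J_2+O(A^{-1}\log A)$, where $J_2=(s_1^2-s_2^2)(G_1-G_2)$ and
\[
J_1=2(1-p)\big[(1-\chi_1)(1-2\chi_1)-p\chi_1\big]+2(1+p)\big[(1-\chi_2)(1-2\chi_2)+p\chi_2\big].
\]
If $p$ is replaced by $\pm1$, then $J_1$ becomes $4(1-2\chi_i+2\chi_i^2)\ge2$ for one of the indices $i$. Since $1-|p|\le1-p^2\le r^2$, we get $2-Cr^2\le J_1\le C$.

To estimate $J_2$ we may assume that $|s_1|\ge|s_2|$. Then $s_2^2\le|\psi|\le|s_2|$, and
\[
\frac{s_1^4}{\psi^2+\delta^2}\le\frac{s_1^2+\delta^2}{s_2^2+\delta^2}\le\frac4{\psi^2+\delta^2}.
\]
The quantities $s_1^2\log s_1^4$ and $s_2^2\ell(\psi)\le|\psi|\ell(\psi)$ are bounded. Hence $r^2\ell(\psi)-C\le J_2\le r^2\ell(\psi)$, and the lemma follows.
\end{pf}

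\section{Cellular flows: Boundary layer estimate}\label{sec:layer}

We next consider the layer $|\psi|<\delta$, in which the cells exchange heat. From now on, barriers belong to $W^{2,2}$, and differential inequalities for them hold almost everywhere.

\begin{lemma}\label{lem:q}
Let $-Lq=A|\nabla\psi|^2\one_{\{|\psi|<\delta\}}$ in $\Sigma$ and $q=0$ on $\partial\Sigma$. Then $0\le q\le C$, and $q(0,y)\ge C^{-1}$ for all $y$.
\end{lemma}

\begin{pf}
Fix a smooth function $0\le\eta(x)\le1$ that equals $1$ near $0$ and vanishes near $\pm\pi$. Then $|L\eta|\le CAr^2$. The set $\{\eta>A\psi^2\}$ lies in the layer, and by (\ref{basic}) we have $-L(\eta-A\psi^2)\le CA|\nabla\psi|^2$ on it. Hence $\eta-A\psi^2\le Cq$, which proves the lower bound.

For the upper bound, let $X_t$ be the diffusion generated by $L$, and let $\tau$ be its exit time from $\Sigma$. Introduce the clock $\sigma_t=\int_0^tA|\nabla\psi(X_{t'})|^2dt'$, so that
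\[
q(z)=\mathbb E_z\int_0^\tau\one_{\{|\psi(X_t)|<\delta\}}\,d\sigma_t .
\]
We claim that there is an absolute constant $p_0>0$ such that
\begin{equation}\label{claim}
\mathbb P_z(\sigma_\tau\le30)\ge p_0\qquad\hbox{if }|\psi(z)|\le\delta .
\end{equation}
The maximum of $q$ is attained at such a point $z$, since $Lq=0$ for $|\psi|>\delta$. The strong Markov property then gives $\max q\le30+(1-p_0)\max q$, as required.

To prove (\ref{claim}) we use the coordinates $\zeta=\psi/\delta$ and $\vartheta=\arg(\cos x+i\cos y)$. The argument is a harmonic function of $(\cos x,\cos y)$, homogeneous of degree zero. It follows that for $|\psi|\le1/2$
\[
|\Delta\vartheta|+|\nabla\vartheta|^2\le Cr^2,\qquad u\cdot\nabla\vartheta=\frac{|\nabla\psi|^2}{\cos^2x+\cos^2y},\qquad 1-\psi^2\le\cos^2x+\cos^2y\le2 .
\]
Run the process in the time $\sigma$, in which its generator is $L/(A|\nabla\psi|^2)$, and follow a continuous branch of $\vartheta$. By (\ref{basic}), up to the first time when $|\zeta|=5$,
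\[
d\zeta=\sqrt2\,dW+\beta_1\,d\sigma,\qquad d\vartheta=dN+\beta_2\,d\sigma,\qquad |\beta_1|\le2\delta,\qquad-2\le\beta_2\le-\tfrac13 .
\]
Here $W$ is a standard Brownian motion and $N$ is a martingale with $d\langle N\rangle\le C\delta^2d\sigma$. Both start from zero.

Consider the event that $\sqrt2W$ stays in $[-3,3]$ for $\sigma\le30$, and reaches both $2$ and $-2$ in every subinterval of length $1/4$. Its probability is an absolute constant $2p_0>0$. By Doob's inequality, the probability that $|N|$ exceeds $\pi/16$ by time $30$ is at most $C\delta^2\le p_0$. So with probability at least $p_0$ the first event occurs and the second does not.

In that case $|\zeta|<5$ for $\sigma\le30$, and $\zeta$ has a zero in every subinterval of length $1/4$. Also, $\vartheta-N$ decreases by at least $10$. It therefore traverses the arc $[7\pi/8,9\pi/8]$ modulo $2\pi$, which takes time at least $\pi/8>1/4$. Hence at some moment $\psi=0$ and $\vartheta\in(3\pi/4,5\pi/4)$ modulo $2\pi$. These two conditions force $\cos x=-1$, so the process has reached $\partial\Sigma$. This proves (\ref{claim}).
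\end{pf}

Lemma \ref{lem:q} allows us to remove the kink that a function of $|\psi|$ has on the separatrices. Define $\omega$ by
\[
-L(\omega+|\psi|)=2|\psi|\ \hbox{ in }\Sigma,\qquad\omega=0\ \hbox{ on }\partial\Sigma,\qquad\omega+|\psi|\in C^2(\overline\Sigma).
\]

\begin{lemma}\label{lem:omega}
We have $0\le\omega\le C\delta$ and $\omega(0,y)\ge C^{-1}\delta$. If $k\in C^{1,1}[0,1]$ and $k(0)=0$, then the function
\[
\Psi_k=k(|\psi|)+k'(0)\,\omega
\]
belongs to $W^{2,2}(\Sigma)$, vanishes on $\partial\Sigma$, and satisfies
\begin{equation}\label{Psi}
-L\Psi_k=-k''(|\psi|)|\nabla\psi|^2+2|\psi|k'(|\psi|).
\end{equation}
\end{lemma}

\begin{pf}
The functions $\pm\psi$ are subsolutions of the problem for $\omega+|\psi|$, so $\omega\ge0$. Let $j(s)=(s^2+\delta^2)/(2\delta)$ for $|s|\le\delta$, and $j(s)=|s|$ otherwise. The function $v=\omega+|\psi|-j(\psi)+\delta/2$ vanishes on $\partial\Sigma$, and
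\[
-Lv=\Big[\delta^{-1}|\nabla\psi|^2+2|\psi|\big(1-|\psi|/\delta\big)\Big]\one_{\{|\psi|<\delta\}} .
\]
By (\ref{basic}) and the maximum principle, $\delta q\le v\le3\delta q$. Since $\omega\le v$, with equality where $\psi=0$, the bounds on $\omega$ follow from Lemma \ref{lem:q}.

Finally, $\Psi_k$ is the sum of $k'(0)(\omega+|\psi|)$ and the $C^{1,1}$ function $k(|\psi|)-k'(0)|\psi|$. So (\ref{Psi}) follows from (\ref{basic}).
\end{pf}

\section{Cellular flows: Exit estimate}\label{sec:exit}

We can now estimate the solution of (\ref{rho}). Let
\[
F(m)=m\ \hbox{ for }m\le1,\qquad F(m)=\sqrt{m\log(em)}\ \hbox{ for }m\ge1 .
\]

\begin{thm}\label{thm:exit}
There are absolute constants $c_0\in(0,1)$, $A_0\ge c_0^{-4}$ and $C$ such that, if $A\ge A_0$ and $F(m)\le c_0\sqrt A$, then
\[
C^{-1}\frac{F(m)}{\sqrt A}\le\rho^-(m)\le\rho^+(m)\le C\,\frac{F(m)}{\sqrt A}.
\]
\end{thm}

\begin{pf}
Let $h=\min(1,1/F(m))$, so that $\delta\le h\le1$. For $m\ge1$ we have $\sqrt m\le F(m)\le m$, and hence $\ell(h)\asymp\log(em)$. Thus for all $m$
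\begin{equation}\label{h}
mh\ell(h)\asymp F(m),\qquad mh^2\ell(h)\asymp\min(1,m),
\end{equation}
with constants independent of $c_0$. Put $\Gamma_0=2A^{-1}\log A$. We first check that
\begin{equation}\label{small}
m\Gamma_0\le8c_0F(m)\delta .
\end{equation}
For $m\ge1$ we have $m/F(m)=F(m)/\log(em)\le F(m)/\log(eF(m))$. The function $t/\log(et)$ is nondecreasing for $t\ge1$, and $c_0\sqrt A\ge A^{1/4}$. Therefore $m/F(m)\le4c_0\sqrt A/\log A$, which is (\ref{small}). For $m\le1$ the ratio $m/F(m)$ is the same as for $m=1$.

{\it Upper bound.} Choose $k$ with $k(0)=0$ and
\[
k'(s)=h\ell(h)+\int_s^h\ell(s')\,ds'\qquad\hbox{for }0\le s\le h,
\]
and extend it linearly for $s>h$. Then $k'(0)\le Ch\ell(h)$ and $k(h)\ge h^2\ell(h)$. We claim that
\[
-L\Psi_k\ge C^{-1}r^2\ell(\psi)\qquad\hbox{for }|\psi|<h.
\]
If $|\psi|\le1/2$, this comes from the first term in (\ref{Psi}). If $1/2<|\psi|<h$, the second term is at least $\frac12\log2$, while $r^2\ell(\psi)$ is bounded.

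By Lemma \ref{lem:corner}, if $C_1$ is large, the nonnegative function
\[
\overline\rho=m(\Gamma+\Gamma_0+C_1\Psi_k)
\]
satisfies $-L\overline\rho\ge m\ge-L\rho_m$ for $|\psi|<h$. If $m\le1$, this holds almost everywhere in $\Sigma$. If $m>1$, then (\ref{h}) gives $\overline\rho\ge C_1mh^2\ell(h)\ge1\ge\rho_m$ on $\{|\psi|=h\}$, again for large $C_1$. In both cases $\rho_m\le\overline\rho$ for $|\psi|<h$. By Lemma \ref{lem:omega}, (\ref{h}) and (\ref{small}),
\[
\rho_m(0,y)\le2m\Gamma_0+Cmh\ell(h)\delta\le CF(m)\delta .
\]

{\it Lower bound.} Now take $k(0)=0$ and $k'(s)=\ell(h)(h-s)_+$. Then
\[
-L\Psi_k\le r^2\ell(\psi)+C,\qquad\Psi_k\le Ch^2\ell(h).
\]
By Lemma \ref{lem:corner} and (\ref{h}), if $c_1>0$ is small, the function
\[
\underline\rho=c_1m(\Gamma-\Gamma_0+\Psi_k)
\]
satisfies $-L\underline\rho\le m/2$ and $\underline\rho\le1/2$ in $\Sigma$. It is nonpositive on $\partial\Sigma$. Thus it is a subsolution of (\ref{rho}), and
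\[
\rho_m(0,y)\ge c_1\big(C^{-1}F(m)\delta-2m\Gamma_0\big).
\]
In view of (\ref{small}), it remains to choose $c_0$ small.
\end{pf}

\section{Cellular flows: Thin front estimate}\label{sec:thin}

When the reaction is faster than the strain of the flow, the front obeys geometrical optics. Its speed is then governed by the travel time
\[
I=\int_0^\pi\frac{dx}{\sqrt M+A\sin x},\qquad\hbox{for which}\qquad\frac1I\asymp\sqrt M+\frac A{\log(e+A/\sqrt M)} .
\]
The upper bounds below are of a standard kind; compare \cite{XY}.

\begin{prop}\label{prop:thin}
For all $A$ and $M$ we have $c_*\le C/I$ and $c_*\le C\sqrt{M(1+A^2)}$. There is $\eps_f'>0$, depending only on $f$, such that $c_*\ge1/(CI)$ if $A\le\eps_f'M$.
\end{prop}

\begin{pf}
Let $\phi$ be the eigenfunction in (c), and let $G(x)-\lambda x$ be periodic. Then $v=e^G\phi$ is periodic. Multiplying the equation for $\phi$ by $e^Gv$ and integrating over a period, we get
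\[
\int|\nabla v|^2+\mu(\lambda)\int v^2=\int\big((G')^2+Au_1G'\big)v^2 .
\]
First take $G'=M/(\sqrt M+A|\sin x|)$, so that $\lambda=MI/\pi$. The bracket is at most $M$, and hence $\mu(\lambda)\le M$. Next take $G=\lambda x$. Since $u_1=\psi_y$, we have $|\int u_1v^2|\le2\|v\|_2\|v_y\|_2$, and hence $\mu(\lambda)\le(1+A^2)\lambda^2$. Both upper bounds now follow from (\ref{kpp}).

For the lower bound we regard the front $T$ as a function on the plane. Let $g$ be as in (\ref{g}), and let $\eta^2=f_0/C_0$. Choose $R$ so that $g$ is constant on $[R-2,\infty)$. Let $P(t)$ move along the staircase of separatrices
\[
(0,0)\to(\pi,0)\to(\pi,\pi)\to(2\pi,\pi)\to\cdots,
\]
which follows the flow, with speed $A|u(P)|+\eta\sqrt M/4$. Each edge takes time at most $4I/\eta$. Set
\[
\varrho=\eta\sqrt M\,|z-P(t)|,\qquad\underline T=g(R-\varrho)\quad\hbox{for }\varrho\le R.
\]
The field $u$ is $1$-Lipschitz. So if $A\le\eta^2M/(4R)$, then $|Au(z)-\dot P|\le\eta\sqrt M/2$ for $\varrho\le R$. Since $g'(R-\varrho)=0$ for $\varrho\le2$, we obtain
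\[
\underline T_t-L\underline T\le\eta^2M(g'-g'')\le Mf(\underline T).
\]
The last inequality holds because $g'=g''$ unless $g\in[\theta_1,\theta_2]$. Also, $\underline T=0$ for $\varrho=R$. After a shift in time, $T\ge\underline T$ at $t=0$, and hence for all $t>0$. Thus $T(t,P(t))\ge\theta_1$, and the speed of $T$ is at least the mean horizontal speed of $P$. The latter is at least $\pi\eta/(8I)$.
\end{pf}

\section{Cellular flows: Putting it together}\label{sec:together}

\begin{pf}[Proof of Theorem \ref{thm1}]
If $A\le A_0$, then $\Phi\asymp\sqrt M$, and the theorem follows from (b) and Proposition \ref{prop:thin}. Assume from now on that $A>A_0$.

1. Let $F(M)\le c_0\sqrt A$. Then $\Phi\asymp MA^{1/4}F(M)^{-1/2}$. The upper bound follows from Proposition \ref{prop:upper} and Theorem \ref{thm:exit}. For the lower bound take $m=\eps M$ with $\eps<1$. Since $F(m)/\sqrt m$ is nondecreasing, $F(m)\le\sqrt\eps F(M)$. Hence Theorem \ref{thm:exit} gives $\rho^+(m)\le C\sqrt\eps\,\rho^-(M)$. We fix $\eps=\eps(f)$ so small that Proposition \ref{prop:lower} applies, and get
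\[
c_*\ge C^{-1}mA^{1/4}F(m)^{-1/2}\ge C^{-1}\eps MA^{1/4}F(M)^{-1/2}.
\]

2. Let $F(M)>c_0\sqrt A$. Then $M>1$ and $A<c_0^{-2}M\log(eM)$. When $A\asymp M\log(eM)$, the second and third expressions for $\Phi$ are both comparable to $M$. Thus $\Phi\asymp1/I$ in the present case. Proposition \ref{prop:thin} gives the upper bound, and also the lower bound if $A\le\eps_f'M$.

It remains to consider $A>\eps_f'M$. Then $A/\sqrt M\ge\sqrt{\eps_f'A}$, so that $1/I\le CA/\log A$. Define $M'<M$ by $F(M')=c_0\sqrt A$. Then $M'\asymp A/\log A$. By monotonicity in $M$ and the first case,
\[
c_*(A,M)\ge c_*(A,M')\ge C^{-1}M'\ge C^{-1}A/\log A .
\]
This completes the proof.
\end{pf}

\section{Strong flows: the limit problem}\label{sec:limit}

In the rest of the paper we absorb $M$ into $f$, so that $M=1$. Constants are still independent of $A$, but may depend on other fixed quantities.

We identify functions of $s\in[0,1]$ with functions of $\psi$ on $Q$, so that $\int_QG=\int_0^1Gb\,ds$. The coefficients of $\cL$ satisfy
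\[
a(0)=8,\qquad a(1)=0,\qquad a'=-2sb,\qquad b=O(\log(e/s)),
\]
and $b$ is smooth and positive on $(0,1]$. The substitution $s=1-\varrho^2$ turns $\cL$ near $s=1$ into the radial part of a smooth elliptic operator on a disc. We therefore treat $s=1$ as an interior point.

The function $V_m$ is positive, and
\[
\pi^2\Lambda(m)^2=-8V_m'(0)=\min\Big\{\int_Q\big(|\nabla V|^2+mV^2\big):\ V=V(\psi),\ V(0)=1\Big\}.
\]
Hence $\Lambda$ is continuous and strictly increasing, and $\Lambda(m)\le\sqrt m$. As $m\to0$ we have $V_m\to1$, so $\Lambda(m)/\sqrt m\to1$. In particular, $\gamma_0=0$ if $f'(0)=0$. The function
\[
Z_m=e^{\Lambda(m)\xi}V_m(s)
\]
satisfies the boundary condition in (\ref{limit}), and $(\gamma\partial_\xi-\cL)Z_m=(\gamma\Lambda(m)-m)Z_m$.

We call a continuous function $w(\xi,s)$ regular if it is $C^1$ in $\xi$ and $C^2$ in $s$ for $s>0$, if $w_s$ is continuous up to $s=0$, and if $w(\cdot,0)\in C^2$. A front is a regular solution of (\ref{limit}) with $\gamma>0$ that is nondecreasing in $\xi$ and tends to $0$ and $1$, uniformly in $s$, as $\xi\to-\infty$ and $\xi\to+\infty$.

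\begin{lemma}\label{lem:smp}
Let $w\ge0$ be regular for $\xi$ in an open interval. Assume that it satisfies the boundary condition in (\ref{limit}), and that $\gamma w_\xi-\cL w+Kw\ge0$ for some constant $K$. If $w(\xi_0,s_0)=0$, then $w=0$ for $\xi\le\xi_0$. Moreover, every front satisfies $0<\Theta<1$.
\end{lemma}

\begin{pf}
If $w(\xi_0,\cdot)$ has a zero in $(0,1]$, the classical strong maximum principle applies. Otherwise $s_0=0$, and the same principle shows that $w>0$ on $[\xi_0-\eps,\xi_0]\times(0,1]$ for some $\eps>0$. Note that $\cL(s+s^{3/2})\to+\infty$ as $s\to0$. So if $s_*$ and then $\eta>0$ are small, the function
\[
\eta\big(s+s^{3/2}-(\xi-\xi_0)^2\big)
\]
is a subsolution in $[\xi_0-\eps,\xi_0]\times[0,s_*]$ that lies below $w$ on the parabolic boundary. Hence $w_s(\xi_0,0)>0$. Since $w_{\xi\xi}(\xi_0,0)\ge0$, this contradicts the boundary condition.

Applying the first statement to $1-\Theta$, we see that $\Theta<1$. If $\Theta$ has a zero, then $\Theta=0$ for all $\xi$ up to some $\xi_0$. Let $\beta=\Theta(\cdot,0)$. Integrating (\ref{limit}) over $(\xi_0,\xi)\times Q$, we get $\pi^2\beta'\le\gamma\int_Q\Theta$. The maximum principle and the monotonicity of $\beta$ give $\Theta\le e^{C(\xi-\xi_0)}\beta(\xi)$. By Gronwall's inequality $\beta\equiv0$, which is impossible.
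\end{pf}

The next proposition says that a front with fast decay has the least speed. We use the sliding method of Berestycki and Nirenberg \cite{BN}.

\begin{prop}\label{prop:slide}
Let $\Theta_2$ be a front with speed $\gamma_2$. Assume that $\Theta_2=O(e^{\Lambda(m)\xi})$ as $\xi\to-\infty$, for some $m$ with $\gamma_2\Lambda(m)>m+f'(0)$. Then there is no front with speed less than $\gamma_2$.
\end{prop}

\begin{pf}
Decreasing $m$ slightly, we may assume that $\Theta_2=o(Z_m)$ and $\nu:=\gamma_2\Lambda(m)-m>f'(0)$. Choose $\eps>0$ so that $f'\le\nu$ on $[0,\eps]$ and $f'\le0$ on $[1-\eps,1]$. Let $K=\max|f'|$.

Suppose that $\Theta_1$ is a front with speed $\gamma_1<\gamma_2$. Put $\Theta_1^\tau=\Theta_1(\cdot+\tau,\cdot)$ and $w_\tau=\Theta_1^\tau-\Theta_2$. Then $w_\tau$ satisfies the boundary condition, and
\begin{equation}\label{w}
(\gamma_2\partial_\xi-\cL)w_\tau=f(\Theta_1^\tau)-f(\Theta_2)+(\gamma_2-\gamma_1)\partial_\xi\Theta_1^\tau .
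\end{equation}
Let $R$ be so large that $\Theta_2\le\eps$ for $\xi\le-R$ and $\Theta_1^\tau\ge1-\eps$ for $\xi\ge R$. We claim that
\begin{equation}\label{tails}
w_\tau>0\ \hbox{ for }|\xi|\le R\qquad\hbox{implies}\qquad w_\tau\ge0\ \hbox{ everywhere.}
\end{equation}

Suppose first that $\eta=\sup_{\xi<-R}(-w_\tau/Z_m)>0$. Since $\Theta_2=o(Z_m)$, the supremum is attained. The function $w=w_\tau+\eta Z_m$ is nonnegative for $\xi<-R$. There the right side of (\ref{w}) is at least $\nu w_\tau$ if $w_\tau\le0$, and at least $-Kw_\tau$ otherwise. In both cases $(\gamma_2\partial_\xi-\cL)w\ge-Kw$. By Lemma \ref{lem:smp}, $w=0$ for all very negative $\xi$. This contradicts $\Theta_2=o(Z_m)$.

Suppose next that $\eta=\sup_{\xi>R}(-w_\tau)>0$. This supremum is also attained, since $w_\tau\to0$ at $+\infty$. For $\xi>R$ the right side of (\ref{w}) is nonnegative if $w_\tau\le0$. So Lemma \ref{lem:smp} applies to $w_\tau+\eta$, and shows that $w_\tau=-\eta$ at $\xi=R$. This is again a contradiction, and (\ref{tails}) is proved.

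Since $\Theta_2<1$, (\ref{tails}) shows that $w_\tau\ge0$ for large $\tau$. This fails for very negative $\tau$, so there is a least $\tau_*$ for which it holds. If $w_{\tau_*}>0$ everywhere, then by (\ref{tails}) and continuity we could decrease $\tau_*$. Hence $w_{\tau_*}$ has a zero, and by Lemma \ref{lem:smp} it vanishes for all very negative $\xi$. For such $\xi$, (\ref{w}) gives $\partial_\xi\Theta_1=0$, and so $\Theta_1=0$. This contradicts Lemma \ref{lem:smp}.
\end{pf}

\section{Strong flows: convergence of the speeds}\label{sec:conv}

We derive the boundary condition in (\ref{limit}) by using the homogenization corrector as an oscillating test function, in the manner of Tartar. Let $\Xi$ solve
\[
\Delta\Xi+Au\cdot\nabla\Xi=0,\qquad \Xi-x\ \hbox{ periodic with mean zero.}
\]
Then $\Xi$ is odd in $x$ and even in $y$, and $\Xi\circ\cS=\Xi+\pi$. Hence $\Xi=n\pi$ on the line $x=n\pi$, and $0\le\Xi\le\pi$ in $Q$. The effective diffusivity is
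\[
D=\frac1{\pi^2}\int_Q|\nabla\Xi|^2=\frac1\pi\int_0^\pi\Xi_x(0,y)\,dy .
\]
Since $u_1\le x$ in $Q$, the function $\int_0^xe^{-At^2/2}dt$ is a supersolution of the equation for $\Xi$. Comparing $\Xi$ with a multiple of it, we get $0\le\Xi_x(0,y)\le C\sqrt A$ for $A\ge1$. Therefore, by (\ref{Deff}),
\[
\langle G\rangle=\frac1{\pi D}\int_0^\pi G(0,y)\,\Xi_x(0,y)\,dy
\]
is the average of $G(0,\cdot)$ against a probability density that is bounded uniformly in $A$.

Let $G$ be even in $y$. We multiply $LG$ by $\pi-|\Xi|$, integrate by parts over $(-\pi,\pi)\times(0,\pi)$, and move the left cell onto $Q$ by $\cS$ and a reflection in $y$. The result is
\begin{equation}\label{tent}
\int_Q\Big[(\pi-\Xi)\,LG+\Xi\,(LG)\circ\cS^{-1}\Big]=\pi D\,\big\langle G\circ\cS-2G+G\circ\cS^{-1}\big\rangle .
\end{equation}

We also need a pointwise bound that is uniform in $A$. It is a version of the classical Courant--Lebesgue argument.

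\begin{lemma}\label{lem:point}
Let $G\in C^2(\Rm^2)$ satisfy $G(z)\le\max_{\partial B_\varrho(z)}G+K\varrho^2$ for all $\varrho\le1$. Then for $0<\eps\le1/2$
\[
G(z)\le C\eps^{-4}\|G\|_{L^1(B_1(z))}+C|\log\eps|^{-1/2}\|\nabla G\|_{L^2(B_1(z))}+K\eps^2 .
\]
The assumption holds with $K=Ck$ if $-LG\le k$ for a constant $k\ge0$.
\end{lemma}

\begin{pf}
The maximum of $G$ on a circle is at most its mean value plus $\int_{\partial B_\varrho}|\nabla G|$. We average this inequality over $\eps^2<\varrho<\eps$ with the weight $1/\varrho$ and apply the Cauchy--Schwarz inequality.

The last statement is the flow-independent $L^\infty$ estimate of \cite{BKNR}. Indeed, the drift term vanishes when the inequality is tested with $(G-j)_+$ for $j\ge\max_{\partial B_\varrho}G$. So Stampacchia's truncation argument applies as it does for $A=0$.
\end{pf}

We first treat the linear problem. Let $Q'=(-\pi,2\pi)^2$.

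\begin{lemma}\label{lem:eigen}
Fix $m>0$ and normalize $\phi_m$ by $\int_Q\log\phi_m=0$. Then $|\log\phi_m|\le C$ on $\overline Q$, and $\sqrt D\,\lambda(m)\to\Lambda(m)$ as $A\to\infty$. Moreover, for every $\nu>0$
\begin{equation}\label{linconv}
\frac1{\sqrt D}\inf_{\lambda>0}\frac{\mu(\lambda)+\nu}\lambda\ \longrightarrow\ \inf_{m>0}\frac{m+\nu}{\Lambda(m)} .
\end{equation}
\end{lemma}

\begin{pf}
By (\ref{logenergy}) and the Poincar\'e inequality, $w=\log\phi_m$ is bounded in $H^1(Q')$. It obeys the maximum principle, since $L\phi_m>0$. Also, $-L(-w)\le m$. So Lemma \ref{lem:point} applies to $\pm w$ and gives the first statement.

It follows that $\phi_m$ is bounded in $H^1(Q)$. Along a subsequence it converges weakly in $H^1(Q)$, and strongly in $L^2(Q)$ and $L^2(\partial Q)$, to a positive function $\phi$. Dividing the equation by $A$, we see that $u\cdot\nabla\phi=0$, so $\phi$ is a function of $\psi$. The drift term disappears when the equation is tested with functions of $\psi$ that vanish on $\partial Q$. Hence $\cL\phi=m\phi$, and $\phi$ is a positive multiple of $V_m$. With $\lambda=\lambda(m)$, identity (\ref{tent}) reads
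\[
m\int_Q\big(\pi-\Xi+e^{\pi\lambda}\,\Xi\big)\phi_m=2\pi D(\cosh\pi\lambda-1)\langle\phi_m\rangle .
\]
The left side is bounded, because $\lambda\le\sqrt m$. Hence $\lambda\to0$, and then $\pi^2D\lambda^2\to m\int_QV_m$. This is the second statement.

The left side of (\ref{linconv}) is the infimum of $(m+\nu)/(\sqrt D\lambda(m))$ over $m>0$. Since $\lambda(m)$ is increasing, the convergence $\sqrt D\lambda(m)\to\Lambda(m)$ is uniform on every interval $[m_0,m_1]\subset(0,\infty)$. For $m\le m_0$ the quotient is at least $\nu/(\sqrt D\lambda(m_0))$. For $m\ge m_1$ it is at least $m_1/(\sqrt D\lambda(m_1))$, by concavity. The limits of these bounds are at least $\nu/\sqrt{m_0}$ and $\sqrt{m_1}$. Taking $m_0$ small and $m_1$ large, we obtain (\ref{linconv}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm2}]
Let $\gamma$ be the limit of $c_*/\sqrt D$ along a sequence $A\to\infty$. By Theorem \ref{thm1} and (\ref{Deff}), $0<\gamma<\infty$. By (\ref{kpp}) and (\ref{linconv}), $\gamma\ge\gamma_0$, with equality if $f$ is classical KPP.

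We will show that (\ref{limit}) has a front with speed $\gamma$, and that this front satisfies the assumption of Proposition \ref{prop:slide} if $\gamma>\gamma_0$. Then $\gamma$ is the least speed of a front in $[\gamma_0,\infty)$. In particular it does not depend on the sequence, and the theorem follows.

{\it Step 1: normalization.} By (a), we can choose ignition reactions $f_A\le f$ such that $f_A\to f$ uniformly and their front speeds $c=c_A$ satisfy $c/\sqrt D\to\gamma$. If $\theta>0$ we take $f_A=f$. Let $T=T^A$ be the corresponding fronts. By uniqueness, they are even in $y$ and satisfy
\begin{equation}\label{puls}
T(t+\pi/c,\cS z)=T(t,z).
\end{equation}
Integrating the equation against $1$ and against $T$, we obtain the standard relations (see \cite[Lemma 1]{KR} and \cite[Section 3]{Z})
\begin{equation}\label{energy}
\iint_{\Rm\times Q}T_t=\iint_{\Rm\times Q}f_A(T)=\pi^2,\qquad\iint_{\Rm\times Q}|\nabla T|^2\le\frac{\pi^2}2 .
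\end{equation}
If $\gamma>\gamma_0$, fix $m$ with $\gamma\Lambda(m)-m>f'(0)$. Then fix $\theta_0\in(0,1)$ so that
\begin{equation}\label{theta0}
\sup_{0<T\le\theta_0}f(T)/T<\gamma\Lambda(m)-m .
\end{equation}
If $\gamma=\gamma_0$, take $\theta_0=1/2$. We shift time so that $\max_{\overline Q}T(0,\cdot)=\theta_0$.

{\it Step 2: decay ahead of the front.} Let $\gamma>\gamma_0$. We claim that for large $A$
\begin{equation}\label{tail}
T\le Ce^{c\lambda(m)t}\qquad\hbox{on }\Rm\times\overline Q .
\end{equation}
The function $Y_m=e^{c\lambda(m)t}\phi_m$ is even in $y$ and has the symmetry (\ref{puls}). So when we compare it with $T$, it suffices to look for extrema in $\Rm\times\overline Q$. It satisfies $(\partial_t-L)Y_m=(c\lambda(m)-m)Y_m$, and $c\lambda(m)\to\gamma\Lambda(m)$ by Lemma \ref{lem:eigen}.

Take $m'>m$ close to $m$, so that $c\lambda(m')>m'$ for large $A$. Choose $C_A$ so that $C_AY_{m'}\ge1$ wherever $T$ is at least the ignition temperature of $f_A$. At a positive maximum of $T-C_AY_{m'}$ we would have $f_A(T)=0$, and hence $(\partial_t-L)(T-C_AY_{m'})<0$, which is impossible. Thus $T\le C_AY_{m'}$.

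Consequently, $T/Y_m\to0$ on $\overline Q$ as $t\to\pm\infty$, and this ratio attains its maximum. At the maximum point we have $f_A(T)\ge(c\lambda(m)-m)T$. By (\ref{theta0}), this forces $T>\theta_0$, and hence $t>0$. So the maximum is at most $1/\min_{\overline Q}\phi_m$, and (\ref{tail}) follows from Lemma \ref{lem:eigen}.

{\it Step 3: the limit equation.} By (\ref{energy}) and $T_t>0$, the functions $T^A$ are locally bounded in $BV(\Rm\times\overline Q)$. Along a subsequence they converge to a function $\Theta$, strongly in $L^2_{\rm loc}(\Rm;L^2(Q))$ and weakly in $L^2_{\rm loc}(\Rm;H^1(Q))$. By the trace inequality, their traces converge in $L^2_{\rm loc}(\Rm;L^2(\partial Q))$. As in Lemma \ref{lem:eigen}, $\Theta=\Theta(t,\psi)$ is a weak solution of
\[
\Theta_t=\cL\Theta+f(\Theta).
\]
It is nondecreasing in $t$. Let $\beta(t)$ be its value on $\partial Q$.

We apply (\ref{tent}) to $T(t,\cdot)$, multiply by $\zeta\in C_c^\infty(\Rm)$ and use (\ref{puls}). This gives
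\begin{multline*}
\pi D\int\langle T(t,\cdot)\rangle\big[\zeta(t+\pi/c)-2\zeta(t)+\zeta(t-\pi/c)\big]dt\\
=\iint_{\Rm\times Q}\big(T_t-f_A(T)\big)\big[(\pi-\Xi)\zeta(t)+\Xi\,\zeta(t-\pi/c)\big].
\end{multline*}
Here $\langle T\rangle\to\beta$ in $L^2_{\rm loc}$, and $T_t-f_A(T)$ is bounded in $L^1$. The last bracket tends to $\pi\zeta$ uniformly. Hence, in the sense of distributions,
\begin{equation}\label{flux}
\frac{\pi^2}{\gamma^2}\beta''=\frac d{dt}\int_Q\Theta-\int_Qf(\Theta).
\end{equation}

{\it Step 4: the limits at infinity.} By (\ref{energy}), the limits $\Theta^\pm$ of $\Theta$ as $t\to\pm\infty$ are constants, and they are zeros of $f$. If $\theta=0$, then $\Theta^-=0$ because $\Theta^-\le\theta_0<1$. If $\theta>0$, then $\gamma>\gamma_0=0$, and $\Theta^-=0$ by (\ref{tail}). Since $\beta$ is bounded, (\ref{flux}) integrates to
\begin{equation}\label{flux2}
\frac{\pi^2}{\gamma^2}\beta'(t)=\int_Q\Theta(t,\cdot)-\int_{-\infty}^t\!\int_Qf(\Theta).
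\end{equation}

By (\ref{energy}) and (\ref{puls}), there is a time $t_A\in[0,1]$ with $\|\nabla T(t_A,\cdot)\|_{L^2(Q')}\le C$. We have $-LT\le\max f$, and $\max_{\overline Q}T(t_A,\cdot)\ge\theta_0$. Lemma \ref{lem:point} with a small fixed $\eps$ therefore gives $\int_{Q'}T(t_A,\cdot)\ge C^{-1}$. By (\ref{puls}) and monotonicity, $\int_QT(2,\cdot)\ge C^{-1}$ for large $A$. Thus $\Theta^+>0$.

If $\Theta^+\le\theta$, then $f(\Theta)\equiv0$, and (\ref{flux2}) contradicts the boundedness of $\beta$. Hence $\Theta^+=1$.

{\it Step 5: regularity.} By (\ref{flux2}), $\beta'$ is bounded. The operator $\cL$ with the Dirichlet condition at $s=0$ is self-adjoint on the functions of $\psi$ in $L^2(Q)$. The function $\Theta-\beta$ solves the corresponding parabolic problem with the bounded right side $f(\Theta)-\beta'$. By the standard $L^2$ theory, $\Theta_t$ is bounded in $L^2((t,t+1)\times Q)$ uniformly in $t$. By (\ref{flux}), $\beta''$ is then uniformly locally in $L^2$.

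Differentiating in $t$, we see that $\Theta_t-\beta'$ solves the same problem with the right side $f'(\Theta)\Theta_t-\beta''$. Hence $\Theta_t$, and with it $\cL\Theta$, is a bounded continuous function of $t$ with values in $L^2(Q)$. By (\ref{flux}), $\beta\in C^2$. Furthermore,
\[
a(s)\Theta_s(t,s)=-\int_s^1b\,\cL\Theta\,ds'
\]
is continuous and bounded by $C\sqrt{1-s}$. So $\Theta$ is H\"older continuous in $s$ uniformly in $t$, and its limits at $t=\pm\infty$ are uniform in $s$. Together with interior parabolic regularity, this shows that $\Theta$ is regular.

Equation (\ref{flux}) now reads $\pi^2\gamma^{-2}\beta''=-8\Theta_s(t,0)$. Thus $\Theta$ is a front of (\ref{limit}) with speed $\gamma$ in the variable $\xi=\gamma t$. If $\gamma>\gamma_0$, then (\ref{tail}) gives $\Theta\le Ce^{\Lambda(m)\xi}$, as required.
\end{pf}

\end{document}
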